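\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\title{A Hadwiger theorem for Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the bounded, continuous, rotation invariant valuations on the convex subsets of an abstract Wiener space. They are exactly the expectations of bounded measurable functions of the Cameron--Martin distance to the set. For valuations that become bounded and continuous after averaging over parallel sets, the function is replaced by a distribution. As a consequence, the Gaussian Minkowski functionals, which govern the Gaussian kinematic formula, are characterized by their formal properties, as the intrinsic volumes are by Hadwiger's theorem.

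\medskip\noindent
\emph{AMS subject classifications.} Primary 52B45, 60D05; secondary 28C20, 53C65, 60G60.

\noindent
\emph{Key words and phrases.} Wiener space, valuation, Hadwiger theorem, Gaussian Minkowski functionals, tube formula.
\end{abstract}

\section{Introduction and motivation}

Let $\gamma_k$ be the standard Gaussian measure on $\R^k$ and $B_k$ the unit ball. The \emph{Gaussian Minkowski functionals} (GMFs) of a closed convex set $A\subset\R^k$ are the derivatives of the Gaussian volume of its tubes,
\begin{equation}\label{eq:gmf}
\M_j(A)=\frac{d^j}{dr^j}\,\gamma_k(A+rB_k)\Big|_{r=0+},\qquad j\ge0 .
\end{equation}
They have three formal properties. They are \emph{valuations}, that is,
\begin{equation}\label{eq:val}
\psi(A\cup A')+\psi(A\cap A')=\psi(A)+\psi(A')
\end{equation}
holds for $\psi=\M_j$ whenever $A$, $A'$ and $A\cup A'$ are convex. They are invariant under rotations. Finally, they do not change when $A$ is replaced by $A\times\R$. The last property points to an infinite dimensional theory, and Taylor and Vadlamani \cite{TV} defined GMFs for smooth subsets of Wiener space, with the Cameron--Martin ball in the role of $B_k$.

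We show that this is the only such geometry that Wiener space has: subject to continuity and boundedness, every invariant valuation is built from the volumes of tubes.

\subsection{The Gaussian kinematic formula}

Let the components of $y=(y_1,\dots,y_k)$ be independent copies of a smooth, centered, unit variance Gaussian field on a compact $m$-dimensional manifold $M$. For sufficiently regular $A\subset\R^k$, the Gaussian kinematic formula \cite{Tay,AT,TA} reads
\begin{equation}\label{eq:gkf}
\E\,\chi(y^{-1}A)=\sum_{j=0}^m(2\pi)^{-j/2}\mathcal L_j(M)\,\M_j(A).
\end{equation}
Here $\chi$ is the Euler characteristic and the $\mathcal L_j$ are the Lipschitz--Killing curvatures of $M$ in the metric induced by the field. In \cite{TV} the formula is extended to certain fields of stochastic integrals, for which $A$ lies in Wiener space.

The left-hand side of \eqref{eq:gkf} plainly has the three properties above, but its definition involves no tubes. They emerge from a computation in \cite{Tay}, and from a limit of spherical formulae in \cite{TA}. In Euclidean integral geometry the corresponding phenomenon has a structural explanation, which is Hadwiger's theorem. Our aim is to supply its counterpart in Wiener space.

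\subsection{Characterization theorems}

Hadwiger \cite{Had} proved that every continuous, rigid motion invariant valuation on convex bodies in $\R^n$ is a linear combination of the coefficients of Steiner's tube formula. The spherical version was settled only recently, by Knoerr \cite{Kno} and by Wang and Wu \cite{WW}. Monotone and hyperbolic versions followed \cite{Lotz,Fu,Kno2}. These theorems are finite dimensional, and they rest on a transitive group of isometries.

Gauss space has no such group. In a fixed dimension, rotation invariance alone leaves a very large class, as is shown by Alesker's description \cite{Ale} of its polynomial members. To our knowledge no characterization of the GMFs, and no Hadwiger theorem for Wiener space, has been given before. We shall see that the infinite dimension makes up for the missing translations.

\subsection{Our object of study: Invariant valuations on Wiener space}

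Let $(X,H,\mu)$ be an abstract Wiener space, and let $d_K(x)$ be the Cameron--Martin distance from $x$ to a closed convex set $K$. We say that sets converge if their indicators and their distance functions converge in $\mu$-probability. Our main result, Theorem~\ref{thm:main}, is that the bounded, continuous, rotation invariant valuations are exactly the functionals
\begin{equation}\label{eq:main}
\psi_G(K)=\int_X G\bigl(d_K(x)\bigr)\,\mu(dx),\qquad G:[0,\infty)\to\R\ \text{ bounded and Borel}.
\end{equation}
No smoothness of the sets or of the valuation is assumed. As in the Hadwiger theorem on convex functions \cite{CLM}, the answer is parametrized by a function rather than by finitely many constants.

The GMFs of positive order are not bounded uniformly in the dimension; see \cite{Naz} for $\M_1$. They do become bounded and continuous after averaging over parallel sets. Theorem~\ref{thm:regular} classifies all invariant valuations with this property. Among them, $\M_j$ is up to a factor the only one of degree $j\ge1$, and $\M_0,\dots,\M_k$ span those whose values on distant half-spaces have the size found in \eqref{eq:gkf} (Theorem~\ref{thm:gmf}).

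The proof has two parts. The first shows that on polyhedra
\[
\psi=\sum_{j\ge0}\psi(L_j)\,\V_j,
\]
where $L_j$ is a subspace of codimension $j$ and $\V_j$ is an explicit combination of $\M_j,\M_{j-2},\dots$. It combines the spherical Hadwiger theorem with a Poincar\'e-type limit, in the spirit of \cite{TA}, and with analytic continuation.

The second part produces $G$, and is the main difficulty. The numbers $\psi(L_j)$ are formally the averages of $G$ against the $\chi_j$ laws. The widths of these laws are bounded below, so a bound on $\psi(L_j)$ does not control $G$ on small scales. We reach arbitrarily small scales by an iteration in which a half-space is replaced by a Poisson number of orthogonal half-spaces. Each round uses local asymptotic normality, as in Le Cam's comparison of experiments \cite{LC}.

Sections~\ref{sec:fin} and~\ref{sec:inf} contain the finite and infinite dimensional preliminaries. The two parts just described occupy Section~\ref{sec:key}, and the main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:app} characterizes Wiener measure, the monotone valuations and the GMFs.

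\section{Preliminaries I: The finite dimensional theory}\label{sec:fin}

We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, $\xi$ for a standard normal variable, and $\N(s,\beta)$ for the normal law with mean $s$ and variance $\beta\ge0$. The total mass of the variation of a signed measure is $\|\cdot\|_{\TV}$.

Let $\C_n$ be the family of nonempty closed convex subsets of $\R^n$, with the topology of pointwise convergence of the distance functions $d_A$. If $A^i\to A$, then $\one_{A^i}\to\one_A$ outside the null set $\partial A$. Valuations are real valued, and we set $\psi(\varnothing)=0$. If $A\cup A'$ is convex, then every segment from $A$ to $A'$ meets $A\cap A'$, so
\begin{equation}\label{eq:minmax}
d_{A\cup A'}=\min(d_A,d_{A'}),\qquad d_{A\cap A'}=\max(d_A,d_{A'}).
\end{equation}

A polyhedron is an intersection of finitely many closed half-spaces. The next lemma is classical; see \cite[Section 1.6]{SchC} for (a) and \cite{VG} for the relation used in (b).

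\begin{lemma}\label{lem:poly}
\textup{(a)} If $A_i\subset\R^n$ are polyhedra and $\sum\alpha_i\one_{A_i}=0$, then $\sum\alpha_i\psi(A_i)=0$ for every valuation $\psi$. If the $A_i$ are cones, $\psi$ need only be defined on cones. If moreover $\psi$ vanishes on cones with empty interior, it is enough that $\sum\alpha_i\one_{A_i}=0$ almost everywhere.

\textup{(b)} The indicator of a polyhedron is a linear combination of indicators of translates of polyhedral cones with nonempty interior.
\end{lemma}

\begin{proof}
(a) For a hyperplane $W$ with closed sides $W^\pm$ we have $\psi(A)=\psi(A\cap W^+)+\psi(A\cap W^-)-\psi(A\cap W)$, and the same identity holds for indicators. Cut successively by all hyperplanes that define the $A_i$. This writes $\sum\alpha_i\psi(A_i)$ and $\sum\alpha_i\one_{A_i}$ as the same linear combination of closed faces of the arrangement. The indicators of these faces are linearly independent, as one sees at a relative interior point of a face of largest dimension with nonzero coefficient. So all coefficients vanish. If the sum vanishes only almost everywhere, the coefficients of the $n$-dimensional faces still vanish.

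(b) Write the indicator as $\prod\chi_i$, where $\chi_i=\one\{\ell_i\le0\}$ and $\ell_i$ is affine. If the linear parts of the $\ell_i$ are independent, the polyhedron is a translated cone with nonempty interior. Otherwise some nontrivial combination $\sum\alpha_i\ell_i$ is a constant $c$. Changing signs, we may assume that $c\ge0$, and that some $\alpha_i$ is negative if $c=0$. Then $\prod_{\alpha_i>0}\chi_i\prod_{\alpha_i<0}(1-\chi_i)=0$. Expanding expresses $\prod\chi_i$ through products with fewer factors, and we conclude by induction.
\end{proof}

For $A\in\C_n$ and $0<t\le1$, put
\[
P_A(t)=\int\exp\Bigl(-\tfrac12(t^{-2}-1)\,d_A^2\Bigr)\,d\gamma_n .
\]
By \eqref{eq:minmax}, this is a continuous valuation for each $t$. We have $P_A(1)=1$ and $P_{L_j}(t)=t^j$.

\begin{lemma}\label{lem:entire}
If $C$ is a polyhedral cone, then $P_{C+v}(t)$ extends to an entire function of $(t,v)\in\mathbb C^{1+n}$. If $A$ is a polyhedron, then $P_A$ is entire. If $C\in\C_n$ is a cone, then $P_C$ is a polynomial of degree at most $n$ with nonnegative coefficients.
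\end{lemma}

\begin{proof}
Let $D$ run through the faces of the polyhedral cone $C$, let $k(D)$ be the codimension of $D$, and let $D^*$ be its normal cone. The orthogonal sums $D+D^*$ partition $\R^n$ up to a null set, and $d_C(p+w)=|w|$ for $p\in D$, $w\in D^*$. Substituting $x=v+p+tw$ gives
\[
P_{C+v}(t)=(2\pi)^{-n/2}\sum_D t^{k(D)}\int_D\int_{D^*}e^{-|v+p|^2/2-t\langle v,w\rangle-|w|^2/2}\,dw\,dp .
\]
This proves the first claim. The second follows from Lemma~\ref{lem:poly}. The third follows by taking $v=0$ and approximating by polyhedral cones.
\end{proof}

For polyhedra and for cones we define $\V_j$ by $P_A(t)=\sum_{j\ge0}\V_j(A)t^j$. On cones these are the conic intrinsic volumes, indexed by codimension, or equivalently the weights of the $\bar\chi^2$ law \cite{TK,MT}. Put $\kappa_j=\int_0^\infty r^{j-1}e^{-r^2/2}dr$. Uniqueness of Laplace transforms gives $\V_0(A)=\gamma_n(A)$ and
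\[
\frac{d}{dr}\gamma_n(A+rB_n)=e^{-r^2/2}\sum_{j\ge1}\frac{\V_j(A)}{\kappa_j}\,r^{j-1}.
\]
Hence $\V_j$ is a linear combination of $\M_j,\M_{j-2},\dots$.

Half-spaces will play a central role. Let $S_s=\{x_1\le-s\}$, whose distance function is $(x_1+s)_+$, and write $P_s$ for $P_{S_s}$. A change of variables gives
\begin{equation}\label{eq:half}
P_s(t)=\Phi(-s)+t\int_0^\infty\varphi(w-s)\,e^{sw(t-1)}\,dw .
\end{equation}
In particular $P_0(t)=(1+t)/2$, and
\begin{equation}\label{eq:halfV}
\V_j(S_s)=\kappa_j\,\varphi(s)\,\frac{s^{j-1}}{(j-1)!},\qquad j\ge1.
\end{equation}

We need the following case of the spherical Hadwiger theorem \cite{Kno,WW}. For completeness we recall the proof of Wang and Wu, in the simplified form due to Lotz \cite{Lotz}.

\begin{theorem}\label{thm:cone}
A bounded, continuous, $O(n)$-invariant valuation on the closed convex cones of $\R^n$ satisfies $\psi(C)=\sum_{j=0}^n\psi(L_j)\V_j(C)$.
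\end{theorem}

\begin{proof}
After subtracting the right-hand side, $\psi$ vanishes on subspaces. We show by induction on $n$ that such a $\psi$ is zero, the case $n=0$ being trivial. By the induction hypothesis, $\psi$ vanishes on cones with empty interior.

For a basis $w_1,\dots,w_n$, let $\omega(w_1,\dots,w_n)$ be the sign of its determinant times the value of $\psi$ on its positive hull. Let $w_0,\dots,w_n$ be in general position. Let $C_i$ be the positive hull, and $(-1)^i\alpha_i$ the determinant, of the vectors other than $w_i$, so that $\sum\alpha_iw_i=0$. For generic $x$, the nonnegative solutions of $x=\sum a_iw_i$ form an interval, possibly empty, whose endpoints correspond to the cones $C_i$ containing $x$. It follows that $\sum\operatorname{sgn}(\alpha_i)\one_{C_i}$ is almost everywhere $0$ if the $\alpha_i$ have mixed signs, and is almost everywhere their common sign otherwise. Since $\psi(\R^n)=0$, Lemma~\ref{lem:poly}(a) gives
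\[
\sum_{i=0}^n(-1)^i\omega(w_0,\dots,\widehat{w_i},\dots,w_n)=0 .
\]
Integrate over $w_0$ with respect to $\gamma_n$. A term with $i\ge1$ is odd under the reflection in the span of its other $n-1$ arguments, so its integral is zero. Thus $\psi$ vanishes on simplicial cones. It vanishes on polyhedral cones by dissection, and on all cones by continuity.
\end{proof}

The last lemma of this section is used only in Section~\ref{sec:app}.

\begin{lemma}\label{lem:smooth}
For $A\in\C_n$, the function $F_A(r)=\gamma_n(A+rB_n)$ is smooth on $[0,\infty)$, and its derivatives of positive order decay rapidly. On $[0,1]$ each derivative is bounded uniformly in $A\in\C_n$.
\end{lemma}

\begin{proof}
By the local Steiner formula \cite[Section 4.2]{SchB}, there are positive measures $\Theta_1,\dots,\Theta_n$ on the pairs $(p,w)$ of a boundary point and an outer unit normal such that
\[
\int_{\R^n\setminus A}f\,dx=\sum_{k=1}^n\int_0^\infty r^{k-1}\int f(p+rw)\,\Theta_k(dp,dw)\,dr .
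\]
Taking $f=\one\{|x|\le R+1\}$ shows that $\Theta_k\{|p|\le R\}\le c_n(1+R)^n$. With $\varphi_n$ the density of $\gamma_n$, we get $F_A'(r)=\sum_k r^{k-1}\int\varphi_n(p+rw)\,d\Theta_k$. Each $r$-derivative of the integrand is $O(e^{-|p+rw|^2/4})$, and $|p+rw|$ is at least $|p|-r$ and at least $r-d_A(0)$. The claims follow by dominated convergence.
\end{proof}

\section{Preliminaries II: The infinite dimensional theory}\label{sec:inf}

Let $(X,H,\mu)$ be an abstract Wiener space \cite{Bog}. Thus $X$ is a separable Banach space and $\mu$ is a centered Gaussian measure whose Cameron--Martin space $H$ is dense and infinite dimensional. The closed unit ball $B$ of $H$ is compact in $X$. For a closed convex set $K\subset X$ put
\[
d_K(x)=\inf\{\|h\|_H:x+h\in K\},\qquad K_r=K+rB=\{d_K\le r\},\qquad F_K(r)=\mu(K_r).
\]
Let $\K$ be the family of closed convex sets for which $d_K$ is almost surely finite. It contains the family $\K_c$ of \emph{cylinder sets}
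\begin{equation}\label{eq:cyl}
K=\{x:(\ell_1(x),\dots,\ell_n(x))\in A\},
\end{equation}
where $A\in\C_n$ and $\ell_1,\dots,\ell_n\in X^*$ are orthonormal in $L^2(\mu)$. For such a set, $d_K=d_A(\ell_1,\dots,\ell_n)$. The identities \eqref{eq:minmax} remain true in $\K$.

\begin{definition}\label{def:basic}
We write $K^i\to K$ if $d_{K^i}\to d_K$ in probability and $\mu(K^i\triangle K)\to0$. A valuation on $\K$ or on $\K_c$ is \emph{continuous} if it is continuous along such sequences. It is \emph{invariant} if its value on the set \eqref{eq:cyl} depends only on $A$.
\end{definition}

Invariance in this sense asks only for invariance under rotations of finitely many coordinates.

\begin{lemma}\label{lem:basic}
\textup{(a)} Every $K\in\K$ is a limit of polyhedra.

\textup{(b)} The law of $d_K$ is absolutely continuous apart from a possible atom at $0$. If $K^i\to K$, the laws of $d_{K^i}$ converge to that of $d_K$ in total variation.

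\textup{(c)} The functional $\psi_G$ of \eqref{eq:main} is a bounded continuous invariant valuation.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem and separability, $K$ is the intersection of a decreasing sequence of polyhedra $K^n$. Compactness of $B$ gives $K^n_r\downarrow K_r$ for all $r\ge0$. Hence $d_{K^n}\uparrow d_K$, which proves (a).

Each $F_{K^n}$ is log-concave by Pr\'ekopa's theorem \cite{Pre}, and so is the limit $F_K$. For $r>0$, countably many $H$-translates of $K_r$ cover $K+H$, so $F_K(r)>0$ by the Cameron--Martin theorem. Therefore $F_K$ is locally Lipschitz on $(0,\infty)$. If $K^i\to K$, then $F_{K^i}\to F_K$ at every point of $[0,\infty)$. Derivatives of convergent concave functions converge almost everywhere, so $F'_{K^i}\to F'_K$ almost everywhere on $(0,\infty)$. Scheff\'e's lemma gives (b). Part (c) follows from (b) and \eqref{eq:minmax}.
\end{proof}

Fix an orthonormal sequence $x_1,x_2,\ldots\in X^*$. We identify $A\in\C_n$ with $A\times\R$ and with the cylinder set that it defines over $x_1,\dots,x_n$, and we put $\C=\bigcup_n\C_n$. Convergence in $\C_n$ implies convergence in the sense of Definition~\ref{def:basic}. Let $\U$ be the set of continuous valuations $\psi$ on $\C$ that are $O(n)$-invariant on each $\C_n$ and satisfy $|\psi|\le1$.

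For $0<\lambda<1$ and $y\in X$, define the \emph{Gaussian section}
\[
K^{\lambda,y}=\{x:\lambda x+\sqrt{1-\lambda^2}\,y\in K\}.
\]
Throughout, $Y$ is a random element with law $\mu$.

\begin{lemma}\label{lem:ops}
Let $\psi\in\U$, $r\ge0$, $A'\in\C_m$ and $0<\lambda<1$. Then the three functionals
\[
A\mapsto\psi(A_r),\qquad A\mapsto\psi(A'\times A),\qquad \psi_\lambda:A\mapsto\E\,\psi(A^{\lambda,Y})
\]
belong to $\U$.
\end{lemma}

\begin{proof}
Boundedness and invariance are clear. So is the valuation property, using \eqref{eq:minmax} in the first case. Continuity of the first functional follows from $d_{A_r}=(d_A-r)_+$ and the absence of atoms of $d_A$ in $(0,\infty)$. For the second, use $d_{A'\times A}^2=d_{A'}^2+d_A^2$.

For the third, $d_{A^{\lambda,y}}(x)=\lambda^{-1}d_A(\lambda x+\sqrt{1-\lambda^2}\,y)$, and the argument on the right has law $\mu$ under $\mu\otimes\mu$. So if $A^i\to A$, every subsequence has a further subsequence along which $(A^i)^{\lambda,y}\to A^{\lambda,y}$ for almost every $y$. Bounded convergence finishes the proof.
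\end{proof}

\section{Key ingredients for a Hadwiger theorem}\label{sec:key}

We proceed in three stages. We first expand a valuation in the $\V_j$. We then encode all valuations in a single algebra norm on power series. Finally we bound this norm on linear combinations of half-spaces.

\subsection{An expansion in Gaussian Minkowski functionals}

\begin{theorem}\label{thm:expansion}
For every $\psi\in\U$ and every nonempty polyhedron $A$,
\begin{equation}\label{eq:expansion}
\psi(A)=\sum_{j\ge0}\psi(L_j)\,\V_j(A).
\end{equation}
\end{theorem}

\begin{proof}
The series converges absolutely because $P_A$ is entire. By Lemma~\ref{lem:poly}, we may assume that $A=C+v$, where $C\subset\R^n$ is a polyhedral cone with nonempty interior.

\emph{Step 1: the case $v\in C$.} For $(x,z)\in\R^n\times\R^N$ put
\[
\Pi(x,z)=x-N^{-1/2}|z|\,v,\qquad C^N=\Pi^{-1}(C).
\]
The set $C^N$ is a closed cone. It is convex because $|z|$ is a convex function and $v\in C$. The map $\Pi$ is Lipschitz with constant $(1+|v|^2/N)^{1/2}$, and it is a translation for fixed $z$. Therefore
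\[
(1+|v|^2/N)^{-1/2}\,d_C\circ\Pi\le d_{C^N}\le d_C\circ\Pi .
\]
Since $N^{-1/2}|z|\to1$ in probability and $\partial A$ is a null set, $C^N\to A$.

It follows that $P_{C^N}\to P_A$ on $(0,1]$. The sequences $(\V_j(C^N))_j$ are probability vectors, and any coefficientwise limit point has generating function $P_A$ on $(0,1)$. So they converge coefficientwise to $(\V_j(A))_j$. The limit sums to $P_A(1)=1$, and by Scheff\'e's lemma the convergence holds in $\ell^1$. Theorem~\ref{thm:cone} gives \eqref{eq:expansion} for $C^N$, and we let $N\to\infty$.

\emph{Step 2: arbitrary $v$.} By Lemma~\ref{lem:ops}, Step 1 applies to $\psi_\lambda$. Thus, with $Y_n$ standard Gaussian in $\R^n$, we have for $v\in C$
\[
\E\,\psi\Bigl(C+\lambda^{-1}\bigl(v-\sqrt{1-\lambda^2}\,Y_n\bigr)\Bigr)=\sum_{j\ge0}\psi_\lambda(L_j)\,\V_j(C+v).
\]
The left-hand side is a Gaussian convolution of a bounded function, so it is real analytic in $v$. By Lemma~\ref{lem:entire} and Cauchy's estimates, $\V_j(C+v)$ is entire in $v$ and is $O(2^{-j})$ locally uniformly. So the right-hand side is analytic as well. As $C$ has nonempty interior, the identity holds for all $v\in\R^n$. Finally, $\psi_\lambda\to\psi$ pointwise and boundedly as $\lambda\uparrow1$, and dominated convergence gives \eqref{eq:expansion}.
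\end{proof}

\subsection{A Banach algebra}

Regard $\ell^1$ as the algebra of power series $f=\sum f_jt^j$ with $\|f\|_1=\sum|f_j|<\infty$. Define
\[
\psi[f]=\sum_j f_j\,\psi(L_j),\qquad \|f\|=\sup_{\psi\in\U}|\psi[f]|\le\|f\|_1 .
\]
This is a norm, since the valuation $A\mapsto P_A(t)$ lies in $\U$ and gives $|f(t)|\le\|f\|$ for $0<t\le1$. Theorem~\ref{thm:expansion} says that $\psi[P_A]=\psi(A)$ for polyhedra. In particular $\|P_s\|\le1$.

\begin{lemma}\label{lem:algebra}
We have $\|fg\|\le\|f\|\,\|g\|$ for $f,g\in\ell^1$. For finite sums and $R\ge0$,
\begin{equation}\label{eq:shift}
\Bigl\|\sum\alpha_iP_{s_i}\Bigr\|\le\Bigl\|\sum\alpha_iP_{R+s_i}\Bigr\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\in\U$, and put $\psi'(A)=\sum_jg_j\,\psi(L_j\times A)$, with $L_j=\{0\}\subset\R^j$. By Lemma~\ref{lem:ops} and uniform convergence, $\psi'$ is a continuous invariant valuation. For fixed $A$, the number $\psi'(A)$ is the value at $g$ of the element $\psi(A\times\cdot)$ of $\U$. Hence $|\psi'|\le\|g\|$. Since $L_j\times L_k=L_{j+k}$, we obtain $|\psi[fg]|=|\psi'[f]|\le\|g\|\,\|f\|$.

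For \eqref{eq:shift}, note that $S_s=(S_{R+s})_R$ and use the first functional of Lemma~\ref{lem:ops}.
\end{proof}

Let $\mathcal A$ be the completion of $\ell^1$ in this norm. It is a commutative Banach algebra. Write $Q_\Lambda=e^{\Lambda(t-1)}$ for the generating function of the Poisson law with mean $\Lambda\ge0$, and put $Q_\Lambda=1$ for $\Lambda<0$. Thus $\|Q_\Lambda\|_1=1$.

\begin{lemma}\label{lem:poisson}
If $0<\Lambda\le\Lambda'$, and $p\in\ell^1$ satisfies $4e\|p\|_1\le\Lambda$, then
\[
\|Q_{\Lambda'}-Q_\Lambda\|_1\le\frac{\Lambda'-\Lambda}{\sqrt\Lambda},\qquad
\bigl\|Q_\Lambda e^{(t-1)^2p}-Q_\Lambda\bigr\|_1\le\frac{4e\|p\|_1}{\Lambda}.
\]
\end{lemma}

\begin{proof}
If $J$ is Poisson with mean $\Lambda$, then $\|(t-1)Q_\Lambda\|_1=\E|J/\Lambda-1|\le\Lambda^{-1/2}$. The first bound follows because $\partial_\Lambda Q_\Lambda=(t-1)Q_\Lambda$. Writing $Q_\Lambda=(Q_{\Lambda/2k})^{2k}$ gives $\|(t-1)^{2k}Q_\Lambda\|_1\le(2k/\Lambda)^k$. Expand the exponential and use $k^k\le e^kk!$. The second norm is then at most $\sum_{k\ge1}(2e\|p\|_1/\Lambda)^k$.
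\end{proof}

\subsection{A total variation bound for half-spaces}

For $\beta\ge0$ consider the statement
\[
(\mathrm H_\beta)\qquad\qquad
\Bigl\|\sum\alpha_iP_{s_i}\Bigr\|\le\Bigl\|\sum\alpha_i\,\N(s_i,\beta)\Bigr\|_{\TV}\quad\text{for all finite sums.}
\]
It becomes stronger as $\beta$ increases, and $(\mathrm H_0)$ is the triangle inequality. Informally, $(\mathrm H_\beta)$ says that a valuation cannot tell a part $\beta$ of the variance of $x_1$ from an external randomization of the half-space. The following theorem is the heart of the paper.

\begin{theorem}\label{thm:TV}
The statement $(\mathrm H_1)$ is true.
\end{theorem}

We deduce it from the fact that $(\mathrm H_\beta)$ improves itself.

\begin{proposition}\label{prop:improve}
Let $0\le\beta<1$. If $(\mathrm H_\beta)$ holds, then $(\mathrm H_{\beta'})$ holds for all $\beta'<\beta+(1-\beta)^2/4$.
\end{proposition}

\begin{proof}
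\emph{Step 1: products.} Let $\pi=\N(0,\beta)$, and let $e_s$ be the density of $\N(s,\beta)$ with respect to $\pi$. If $\beta=0$, only $s=0$ is admitted. The $e_s$ are linearly independent, and their span $V$ is dense in $L^1(\pi)$ and in $L^2(\pi)$. By $(\mathrm H_\beta)$, the assignment $Te_s=P_s$ extends to a linear contraction $T:L^1(\pi)\to\mathcal A$. Note that $T1=(1+t)/2$.

Let $b_1,b_2,\dots$ be independent with law $\pi$. For $g_l\in L^1(\pi)$ and $n\ge0$,
\begin{equation}\label{eq:tensor}
\Bigl\|\sum_l\alpha_l(Tg_l)^n\Bigr\|\le\E\Bigl|\sum_l\alpha_l\prod_{k\le n}g_l(b_k)\Bigr| .
\end{equation}
Indeed, suppose that the $g_l$ are constant on the cells $I_i$ of a finite partition. Expanding the powers and using $\|T\one_{I_{i_1}}\cdots T\one_{I_{i_n}}\|\le\pi(I_{i_1})\cdots\pi(I_{i_n})$ gives \eqref{eq:tensor}. The general case follows by continuity.

Put $m(b)=\E(b+\sqrt{1-\beta}\,\xi)_+^2$. From the definition of $P_s$,
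\[
P_s(1)=1=\int e_s\,d\pi,\qquad P_s'(1)=\E(s+\xi)_+^2=\int e_s\,m\,d\pi .
\]
Fix $f\in V$ with $\int fm\,d\pi\ne0$, and let $q=Tf$. Then $q$ is entire, $q(1)=\int f\,d\pi$ and $q'(1)=\int fm\,d\pi$. Define
\begin{equation}\label{eq:sigma}
I=2\int f^2d\pi,\qquad \sigma^2=\frac{4q'(1)^2}{I}=\frac{2\,(\int fm\,d\pi)^2}{\int f^2d\pi}.
\end{equation}

\emph{Step 2: a Poisson number of factors.} We claim that for every finite signed measure $\nu$ on $\R$,
\begin{equation}\label{eq:lan}
\limsup_{R\to\infty}\Bigl\|\int Q_{R^2+Ry}\,\nu(dy)\Bigr\|\le\bigl\|\nu*\N(0,\sigma^2)\bigr\|_{\TV}.
\end{equation}
Restricting $\nu$ to a compact interval changes each side by at most the discarded mass. On a compact interval, the first bound of Lemma~\ref{lem:poisson} shows that moving mass by at most $\eps$ changes each side by $O(\eps)$. So we may take $\nu=\sum\alpha_l\delta_{y_l}$.

Let $J$ be Poisson with mean $2R^2$, independent of the $b_k$. For real $\theta$ put
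\[
g_\theta=1+\frac{\theta f}{R},\qquad Z_\theta=e^{-2\theta Rq(1)}\prod_{k\le J}g_\theta(b_k).
\]
Since $2R^2(Tg_\theta-1)=R^2(t-1)+2\theta Rq$, we have
\[
W_\theta:=e^{-2\theta Rq(1)}\,\E\,(Tg_\theta)^J=\exp\bigl(R^2(t-1)+2\theta R\,(q(t)-q(1))\bigr).
\]
Let $\theta_l=y_l/(2q'(1))$. Averaging \eqref{eq:tensor} over $n=J$ gives
\begin{equation}\label{eq:WZ}
\Bigl\|\sum\alpha_lW_{\theta_l}\Bigr\|\le\E\Bigl|\sum\alpha_lZ_{\theta_l}\Bigr| .
\end{equation}

Consider first the left-hand side. Write $q(t)-q(1)=q'(1)(t-1)+(t-1)^2q_2(t)$, with $q_2$ entire. For large $R$,
\[
W_{\theta_l}=Q_{R^2+Ry_l}\exp\bigl(2\theta_lR\,(t-1)^2q_2\bigr),
\]
so $\|W_{\theta_l}-Q_{R^2+Ry_l}\|_1=O(1/R)$ by Lemma~\ref{lem:poisson}.

Now consider the right-hand side. The function $f$ has all moments under $\pi$. As $R\to\infty$, the central limit theorem and the law of large numbers give, in distribution,
\[
\frac1R\sum_{k\le J}f(b_k)-2Rq(1)\to\sqrt I\,\xi,\qquad
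\frac1{R^2}\sum_{k\le J}f(b_k)^2\to I,\qquad
\frac1{R^3}\sum_{k\le J}|f(b_k)|^3\to0 .
\]
By the third limit, all the factors $g_{\theta_l}(b_k)$ are close to $1$ with probability tending to one. Expanding their logarithms shows that, jointly in $l$, the $Z_{\theta_l}$ converge in distribution to $\exp(\theta_l\sqrt I\,\xi-\theta_l^2I/2)$. They are uniformly integrable, because a direct computation gives $\E Z_\theta^2=e^{\theta^2I}$. Hence the right-hand side of \eqref{eq:WZ} converges to
\[
\E\Bigl|\sum\alpha_le^{\theta_l\sqrt I\xi-\theta_l^2I/2}\Bigr|
=\Bigl\|\sum\alpha_l\,\N(\theta_l\sqrt I,1)\Bigr\|_{\TV}
=\Bigl\|\sum\alpha_l\,\N(y_l,\sigma^2)\Bigr\|_{\TV}.
\]
The last equality is a rescaling by $2q'(1)/\sqrt I$. This proves \eqref{eq:lan}.

\emph{Step 3: back to half-spaces.} Apply \eqref{eq:half} with $R+s$ in place of $s$, and substitute $w=R+y-s$. For $R+s>0$ this gives
\[
P_{R+s}=\Phi(-R-s)+t\int_{s-R}^\infty\varphi(y-2s)\,Q_{R^2+Ry+s(y-s)}\,dy .
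\]
By Lemma~\ref{lem:poisson} and dominated convergence,
\[
\Bigl\|P_{R+s}-t\int_\R\varphi(y-2s)\,Q_{R^2+Ry}\,dy\Bigr\|_1\to0\qquad(R\to\infty).
\]
Combine this with \eqref{eq:shift}, with $\|t\|\le1$, and with \eqref{eq:lan} for $\nu=\sum\alpha_i\N(2s_i,1)$. We obtain
\[
\Bigl\|\sum\alpha_iP_{s_i}\Bigr\|\le\Bigl\|\sum\alpha_i\,\N(2s_i,1+\sigma^2)\Bigr\|_{\TV}
=\Bigl\|\sum\alpha_i\,\N\Bigl(s_i,\frac{1+\sigma^2}{4}\Bigr)\Bigr\|_{\TV}.
\]
Thus $(\mathrm H_{(1+\sigma^2)/4})$ holds.

\emph{Step 4: the gain.} Letting $f\to m$ in $L^2(\pi)$, we can make $\sigma^2$ in \eqref{eq:sigma} as close as we like to $2\int m^2d\pi$. Let $a_k$ be the coefficients of $x\mapsto x_+^2$ in the orthonormal Hermite basis. Mehler's formula gives $\int m^2d\pi=\sum_ka_k^2\beta^k$. Moreover,
\[
\sum_ka_k^2=\E\,\xi_+^4=\tfrac32,\qquad \sum_kk\,a_k^2=\E(2\xi_+)^2=2,\qquad a_2^2=\tfrac12 .
\]
We have $\beta^k\ge1-k(1-\beta)$ for every $k$, and for $k=2$ the difference of the two sides is $(1-\beta)^2$. Therefore
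\[
\frac14\Bigl(1+2\int m^2d\pi\Bigr)\ge\frac14\Bigl(1+3-4(1-\beta)+(1-\beta)^2\Bigr)=\beta+\frac{(1-\beta)^2}{4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TV}]
Let $\beta^*$ be the supremum of those $\beta\in[0,1]$ for which $(\mathrm H_\beta)$ holds. Proposition~\ref{prop:improve} with $\beta=0$ shows that $\beta^*>0$. The right-hand side of $(\mathrm H_\beta)$ is continuous in $\beta>0$, so $(\mathrm H_{\beta^*})$ holds. A second application of the proposition forces $\beta^*=1$.
\end{proof}

\section{A Wiener Hadwiger theorem}\label{sec:main}

We can now prove the main result.

\begin{theorem}\label{thm:main}
A functional $\psi$ on $\K$, or on $\K_c$, is a bounded continuous invariant valuation if and only if there is a bounded Borel function $G:[0,\infty)\to\R$ such that
\[
\psi(K)=\int_XG\bigl(d_K(x)\bigr)\,\mu(dx)\qquad\text{for all }K.
\]
The function $G$ is unique up to Lebesgue null subsets of $(0,\infty)$. It satisfies $G(0)=\psi(X)$ and $\sup|\psi|=\max\{|G(0)|,\|G\|_{L^\infty}\}$.
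\end{theorem}

\begin{proof}
Sufficiency is Lemma~\ref{lem:basic}(c). Conversely, let $\psi$ be a bounded continuous invariant valuation. Its restriction to $\C$ is a multiple of an element of $\U$.

\emph{Step 1: the symbol.} By Theorems~\ref{thm:expansion} and~\ref{thm:TV},
\[
\Bigl|\sum\alpha_i\psi(S_{s_i})\Bigr|\le\sup|\psi|\cdot\Bigl\|\sum\alpha_i\,\varphi(\cdot-s_i)\Bigr\|_{L^1(\R)} .
\]
The Hahn--Banach theorem therefore yields $g_\psi\in L^\infty(\R)$ with $\|g_\psi\|_\infty\le\sup|\psi|$ and
\begin{equation}\label{eq:symbol}
\psi(S_s)=\int_\R g_\psi(r)\,\varphi(r-s)\,dr,\qquad s\in\R .
\end{equation}
Convolution with $\varphi$ is injective, so $g_\psi$ is unique and depends linearly on $\psi$. We call it the \emph{symbol} of $\psi$. The constant valuation $1$ has symbol $1$, and the valuation $\mu$ has symbol $\one_{(-\infty,0]}$. If $0\le\psi\le2c$, then $\|g_\psi-c\|_\infty\le c$. Hence nonnegative valuations have nonnegative symbols.

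\emph{Step 2: the symbol is constant on the negative axis.} If $\mu(K^i)\to1$, then $K^i\to X$. By continuity at $X$ and boundedness, for each $\eps>0$ there is a constant $c$ such that
\[
|\psi(K)-\psi(X)|\le\eps+c\,(1-\mu(K))\qquad\text{for all }K.
\]
In other words, the two valuations $\eps+c(1-\mu)\pm(\psi-\psi(X))$ are nonnegative. They are also bounded, continuous and invariant, so their symbols are nonnegative. This gives $|g_\psi-\psi(X)|\le\eps$ almost everywhere on $(-\infty,0)$. As $\eps$ is arbitrary, $g_\psi=\psi(X)$ there.

\emph{Step 3: conclusion.} Let $G(0)=\psi(X)$, and let $G=g_\psi$ on $(0,\infty)$. Then \eqref{eq:symbol} reads $\psi(S_s)=\E\,G((\xi+s)_+)=\psi_G(S_s)$. So the bounded continuous invariant valuation $\psi'=\psi-\psi_G$ vanishes on all half-spaces and on $L_0=X$. By \eqref{eq:expansion} and \eqref{eq:halfV},
\[
\sum_{j\ge1}\psi'(L_j)\,\frac{\kappa_j\,s^{j-1}}{(j-1)!}=0\qquad\text{for all }s .
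\]
Hence $\psi'(L_j)=0$ for every $j$. By \eqref{eq:expansion} and invariance, $\psi'$ vanishes on all polyhedra. By Lemma~\ref{lem:basic}(a), it vanishes identically.

Finally, the symbol of $\psi_G$ is $r\mapsto G(r_+)$. This gives the uniqueness of $G$ and, together with Step~1, the formula for $\sup|\psi|$.
\end{proof}

\begin{remark}
Continuity in each fixed dimension would not suffice. The functional $K\mapsto e^{-d_K(0)}$ on $\K_c$ is a bounded invariant valuation that is continuous on every $\C_n$. Its value on $S_s$ is $e^{-s_+}$, which is not smooth in $s$ and so is not of the form \eqref{eq:symbol}.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Wiener measure and monotone valuations}

We begin with the analogues of Hadwiger's volume theorem and of his theorem on monotone valuations.

\begin{corollary}
Let $\psi$ be a bounded continuous invariant valuation on $\K$.

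\textup{(a)} If $\psi(L_j)=0$ for all $j\ge1$, then $\psi$ is a multiple of $\mu$.

\textup{(b)} The valuation $\psi$ is increasing under inclusion if and only if
\[
\psi(K)=c+\int_{[0,\infty)}\mu(K+rB)\,\nu(dr)
\]
for a constant $c$ and a finite positive measure $\nu$. In that case half-spaces minimize $\psi$ among the sets of any given measure in $(0,1)$.
\end{corollary}

\begin{proof}
In (a), Theorem~\ref{thm:expansion} gives $\psi=\psi(X)\V_0=\psi(X)\mu$ on polyhedra, and hence everywhere.

In (b), let $\psi$ be increasing and $r>0$. The valuation $K\mapsto\psi(K_r)-\psi(K)$ is nonnegative and has symbol $g_\psi(\cdot-r)-g_\psi$. So $g_\psi$ has a nonincreasing left-continuous version, which is constant on $(-\infty,0]$. Thus $G(r)=c+\nu([r,\infty))$, and Fubini's theorem gives the formula. The converse is clear. The last claim follows from the Gaussian isoperimetric inequality \cite{Bor}, by which half-spaces minimize each $\mu(K+rB)$.
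\end{proof}

\subsection{The Gaussian Minkowski functionals}

From now on we work on $\K_c$, where $\M_j(K)=F_K^{(j)}(0)$ is finite by Lemma~\ref{lem:smooth}.

\begin{definition}
A valuation $\psi$ on $\K_c$ is \emph{regular} if $r\mapsto\psi(K_r)$ is continuous on $[0,\infty)$ for each $K$, and if for each $\eta\in C_c^\infty(0,\infty)$ the valuation
\[
\psi^\eta(K)=\int\psi(K_r)\,\eta(r)\,dr
\]
is bounded and continuous.
\end{definition}

A distribution $\Gamma$ on $\R$ is called \emph{bounded} if $\Gamma*\eta\in L^\infty$ for every test function $\eta$. Equivalently, $\Gamma$ is a finite sum of derivatives of $L^\infty$ functions \cite[Chapter VI, \S8]{Schw}. By Lemma~\ref{lem:smooth}, $F_K'$ extends to a Schwartz function on $\R$. If $\Gamma$ is bounded and supported in $[0,\infty)$, then $\langle\Gamma,F_K'\rangle$ does not depend on the extension.

\begin{theorem}\label{thm:regular}
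The regular invariant valuations on $\K_c$ are exactly the functionals
\begin{equation}\label{eq:regular}
\psi(K)=c+\langle\Gamma,F_K'\rangle,
\end{equation}
where $c\in\R$ and $\Gamma$ is a bounded distribution supported in $[0,\infty)$. The pair $(c,\Gamma)$ is determined by the values of $\psi$ on half-spaces.
\end{theorem}

\begin{proof}
The functional \eqref{eq:regular} is an invariant valuation, since $K\mapsto F_K$ is one. From $F_{K_r}=F_K(r+\cdot)$ we see that $\psi(K_r)$ is continuous in $r$ and that
\begin{equation}\label{eq:moll}
\psi^\eta(K)=c\int\eta+\int_0^\infty(\Gamma*\eta)\,F_K'\,dr .
\end{equation}
This is of the form \eqref{eq:main}, so $\psi$ is regular. Also $\psi(S_s)=((c+\Gamma)*\varphi)(s)$. This determines $c+\Gamma$, and hence $c$ and $\Gamma$.

Conversely, let $\psi$ be regular and invariant. Subtracting a constant, we assume that $\psi(X)=0$. The function $u(s)=\psi(S_s)$ is continuous, because $(S_s)_r=S_{s-r}$. For $\eta\in C_c^\infty(0,\infty)$, Theorem~\ref{thm:main} gives $g_\eta\in L^\infty(\R)$, vanishing on $(-\infty,0)$, with $\psi^\eta(K)=\int_0^\infty g_\eta F_K'\,dr$. On half-spaces this says that
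\[
u*\eta=g_\eta*\varphi .
\]
By translation, the same equation has a unique solution $g_\eta\in L^\infty(\R)$ for every $\eta\in C_c^\infty(\R)$.

The map $\eta\mapsto g_\eta$ is linear and commutes with translations. On the test functions supported in a fixed interval it has a closed graph, so it is continuous into $L^\infty$. In particular translations act continuously on each $g_\eta$, which therefore has a uniformly continuous version. The formula $\langle\Gamma,\eta(-\,\cdot)\rangle=g_\eta(0)$ now defines a distribution with $\Gamma*\eta=g_\eta$ for all $\eta$. This distribution is bounded. It is supported in $[0,\infty)$, since $g_\eta$ vanishes on $(-\infty,0)$ whenever $\eta\in C_c^\infty(0,\infty)$.

By \eqref{eq:moll}, the valuations $\psi$ and $K\mapsto\langle\Gamma,F_K'\rangle$ have the same averages against all $\eta\in C_c^\infty(0,\infty)$. Letting $\eta$ concentrate at $0$ shows that they coincide.
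\end{proof}

In this correspondence $\M_0$ is given by $c=1$, $\Gamma=-\one_{[0,\infty)}$. For $j\ge1$, $\M_j$ is given by $c=0$, $\Gamma=(-1)^{j-1}\delta_0^{(j-1)}$. In particular the GMFs are regular.

In Euclidean space, a single intrinsic volume is picked out by its behavior under dilations. Dilations are singular for $\mu$, and Gaussian sections take their place. We call $\psi$ \emph{homogeneous of degree $j$} if
\[
\E\,\psi(K^{\lambda,Y})=\lambda^j\,\psi(K)\qquad\text{for all }K\in\K_c\text{ and }0<\lambda<1 .
\]

\begin{theorem}\label{thm:gmf}
Let $\psi$ be a regular invariant valuation on $\K_c$.

\textup{(a)} For $j\ge1$, $\psi$ is homogeneous of degree $j$ if and only if it is a multiple of $\M_j$.

\textup{(b)} For $k\ge0$, $\psi(S_s)=O(s^k\mu(S_s))$ as $s\to\infty$ if and only if $\psi$ is a linear combination of $\M_0,\dots,\M_k$.
\end{theorem}

\begin{proof}
(a) We have $\E\,F_{K^{\lambda,Y}}(r)=F_K(\lambda r)$. Lemma~\ref{lem:smooth} allows us to differentiate under the expectation, so $\M_j$ is homogeneous of degree $j$.

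Conversely, let $\psi$ be homogeneous of degree $j$. Taking $K=X$ gives $c=0$. The set $S_s^{\lambda,Y}$ is the half-space $S_{s'}$ with $s'=(s+\sqrt{1-\lambda^2}\,x_1(Y))/\lambda$, and $\E\,\varphi(r-s')=\lambda\varphi(\lambda r-s)$. Hence
\[
\langle\Gamma,\lambda\varphi(\lambda\,\cdot-s)\rangle=\lambda^j\langle\Gamma,\varphi(\cdot-s)\rangle\qquad\text{for all }s,
\]
which means that $\Gamma(\cdot/\lambda)=\lambda^j\Gamma$. The Laplace transform $\widetilde\Gamma(z)=\langle\Gamma,e^{-zr}\rangle$, $z>0$, then satisfies $\widetilde\Gamma(\lambda z)=\lambda^{j-1}\widetilde\Gamma(z)$. So it is a multiple of $z^{j-1}$, and $\Gamma$ is a multiple of $\delta_0^{(j-1)}$.

(b) For $j\ge1$, $\M_j(S_s)$ is $\varphi(s)$ times a polynomial of degree $j-1$, and $\mu(S_s)\sim\varphi(s)/s$. This gives sufficiency.

For necessity, subtract a multiple of $\M_0$ so that $c=0$. Then $\psi(S_s)=\varphi(s)U(s)$, where $U(z)=\langle\Gamma,e^{zr-r^2/2}\rangle$ is entire. By assumption, $U(s)=O(s^{k-1})$ as $s\to+\infty$. Cut off the test function smoothly between $r=-1/(1+|z|)$ and $r=-1/(2+2|z|)$, which does not change the pairing. Since $\Gamma$ is bounded, we find constants $C$ and $p\ge k$ with
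\[
|U(z)|\le C\,(1+|z|)^p\,e^{x_+^2/2},\qquad z=x+iy .
\]
We now argue as in the proof of Hardy's uncertainty principle. For $\eps>0$, consider $(1+z)^{-p}U(z)e^{i\eps z^2}$ in the first quadrant, where $|e^{i\eps z^2}|=e^{-2\eps xy}$. On the positive real axis and in the sector $x\le4\eps y$, this function is bounded by a constant independent of $\eps$. The remaining sector has opening less than $\pi/2$ and the function has order at most $2$. By the Phragm\'en--Lindel\"of principle, the same bound holds there.

Letting $\eps\to0$, we see that $U$ has polynomial growth in the first quadrant. The same is true in the fourth quadrant by symmetry, and in the left half-plane by the displayed bound. Thus $U$ is a polynomial, of degree at most $k-1$, and $U=0$ if $k=0$. By Fourier inversion, $e^{-r^2/2}\Gamma$ is a linear combination of the $\delta_0^{(i)}$ with $i<k$. The same is then true of $\Gamma$.
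\end{proof}

\begin{remark}
We return to the kinematic formula. On half-spaces, \eqref{eq:gkf} is the formula for the mean Euler characteristic of an excursion set of one real Gaussian field. By Theorem~\ref{thm:regular}, the right-hand side of \eqref{eq:gkf} is the only regular invariant valuation that extends this special case. By Theorem~\ref{thm:gmf}(b), the order of magnitude $s^m\Phi(-s)$ of the tail already forces the expansion in $\M_0,\dots,\M_m$. This is not an independent proof of \eqref{eq:gkf}, since we know the regularity of the mean Euler characteristic only through that formula. It does show that, among regular valuations, the choice of geometric functionals on Wiener space made in \cite{TV} was the only one possible.
\end{remark}

\end{document}
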